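\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\dive}{div}
\newcommand{\LL}{\mathcal L}
\newcommand{\TT}{\mathcal T}
\newcommand{\HH}{\mathcal H}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\ob}{\overline\Omega}
\newcommand{\ep}{\varepsilon}
\allowdisplaybreaks

\begin{document}

\title[Formation of vacuum for compressible Navier-Stokes equations]{Finite time formation of vacuum for the heat conductive compressible Navier-Stokes equations with constant coefficients and a H\"older continuous force}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a vacuum can form in finite time in a viscous, heat conductive ideal gas with constant coefficients, in two and three dimensions, under a H\"older continuous body force and with no heat source. Given any smooth initial state with positive density, any interior point $x_0$, any time $T>0$, and any $\alpha<1$, we construct a force of class $C^{\alpha,\alpha/2}$ up to time $T$ for which the classical solution satisfies $\rho(x_0,t)=T-t$ for $t$ near $T$. The temperature at $x_0$ reaches absolute zero at the same instant, while the velocity, the temperature, and the temperature gradient stay uniformly H\"older continuous. All physical values of the viscosities, the conductivity, and the adiabatic exponent are allowed. For a cold gas at rest between walls of zero temperature, the force can be taken arbitrarily small if $T$ is large. The proof rests on a self-similar motion with two features: (i) an expanding shell absorbs the heat of compression, so that the gas cools while it implodes; (ii) the rarefied gas leaves the core along a hyperplane on which the viscous force vanishes to high order. The case of a smooth or vanishing force is not settled here.
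\end{abstract}

\maketitle

\section{Introduction}
\subsection{The compressible Navier-Stokes equations}
Let $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, be a bounded, connected, smooth domain. A viscous and heat conductive ideal gas, acted on by a force $f$ per unit mass, obeys
\begin{align}
\rho_t+\dive(\rho u)&=0,\label{mass}\\
\rho(u_t+u\cdot\nabla u)-\LL u+R\nabla(\rho\theta)&=\rho f,\label{mom}\\
c_v\rho(\theta_t+u\cdot\nabla\theta)-\kappa\Delta\theta+R\rho\theta\dive u&=\QQ(\nabla u).\label{heat}
\end{align}
Here $\rho$ is the density, $u$ the velocity, $\theta$ the absolute temperature, and
$$
\LL u=\mu\Delta u+(\mu+\lambda)\nabla\dive u,\qquad
\QQ(\nabla u)=\frac\mu2|\nabla u+(\nabla u)^T|^2+\lambda(\dive u)^2 .
$$
All coefficients are constants. We assume only that $R,c_v,\kappa,\mu>0$ and $2\mu+d\lambda\geq0$, so that $\QQ\geq0$.

For densities bounded away from zero, the uniqueness and local existence of classical solutions go back to Serrin \cite{Serrin}, Nash \cite{Nash}, and Itaya \cite{Itaya}. Global solutions were obtained by Kazhikhov--Shelukhin \cite{KS} for large data in one dimension, and by Matsumura--Nishida \cite{MN} near equilibrium in three dimensions.

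A separate theory was developed to accommodate vacuum. It includes the weak solutions of Lions \cite{Lions} and Feireisl \cite{Feireisl}, the local strong solutions of Cho--Kim \cite{CK}, and the global solutions of small energy of Huang--Li \cite{HL18}. Li--Zheng \cite{LZ} removed the compatibility conditions of \cite{CK}. They proved local well-posedness for the unforced system with $u=0$ and $\theta=0$ on $\partial\Omega$, for any nonnegative $\rho_0\in W^{1,q}$, $3<q<6$, with $u_0\in H^1_0$ and $\sqrt{\rho_0}\theta_0\in L^2$.

In the theory of strong solutions, a vacuum is present only if it was put into the data. It is a long-standing question whether a gas of positive density can produce one. In one dimension it cannot, even for weak solutions, as shown by Hoff--Smoller \cite{HS}; see Xin--Yuan \cite{XY} for spherically symmetric flows. Germain--Iwabuchi \cite{GI} constructed forward self-similar solutions whose density vanishes at the origin, but these issue from singular data. In a different, spherically symmetric setting, Huang and B.~Li \cite{HBL} found solutions whose density loses positivity on the boundary of a ball. To our knowledge, no solution of \eqref{mass}--\eqref{heat} with smooth data, positive initial density, and a bounded force was known to form a vacuum.

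The known singularities are of the opposite kind. Vaigant \cite{Vaigant} showed that the density of a barotropic gas can become unbounded under a force in a Lebesgue class. Unforced implosions were constructed by Merle--Rapha\"el--Rodnianski--Szeftel \cite{MRRS} for the isentropic system, and by Gu--Huang \cite{GH} for the full system, in three dimensions and for suitable adiabatic exponents below $1+2/\sqrt3$. In \cite{GH} both the density and the temperature tend to infinity. On the other hand, unforced strong solutions can be continued as long as the density is bounded and either the temperature \cite{WZ,FWZ} or a Serrin norm of the velocity \cite{HL13} is controlled. Positive lower bounds for the temperature are known under additional assumptions on the constitutive laws or on the density \cite{MV,BV}.

We show that a H\"older continuous force can drive any smooth state to a vacuum, and to absolute zero, in finite time. No source is added to \eqref{mass} or \eqref{heat}.

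We impose the initial condition
\begin{equation}\label{ic}
(\rho,u,\theta)|_{t=0}=(\rho_0,u_0,\theta_0)
\end{equation}
and one of the two boundary conditions
\begin{align}
u|_{\partial\Omega}&=0,\qquad \theta|_{\partial\Omega}=0,\label{dir}\\
u|_{\partial\Omega}&=0,\qquad \partial_\nu\theta|_{\partial\Omega}=0.\label{neu}
\end{align}

We write $\|\cdot\|_\infty$ for the norm of $L^\infty(\Omega)$, and $C^{\alpha,\alpha/2}$ and $W^{2,1}_p$ for the parabolic H\"older and Sobolev spaces. The open ball of radius $a$ about the origin is $B_a$. The notation $F_1\simeq F_2$ means $C^{-1}F_2\leq F_1\leq CF_2$.

\begin{definition}\label{def}
A triple $(\rho,u,\theta)$ is a classical solution in $\Omega\times(0,T)$ if
$$
\rho,u\in C^\infty(\ob\times[0,T)),\qquad \theta\in C^\infty(\ob\times(0,T))\cap W^{2,1}_p(\Omega\times(0,T'))
$$
for all $p<\infty$ and $T'<T$, if $\rho>0$ and $\theta\geq0$ on $\ob\times[0,T)$, and if the equations and the initial and boundary conditions hold pointwise.
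\end{definition}

\begin{remark}
For given data and a given bounded force, there is at most one classical solution, by the usual energy argument \cite{Serrin}. If $\theta_0\not\equiv0$, then $\theta>0$ in $\Omega\times(0,T)$ by the strong maximum principle.
\end{remark}

Our main result is the following.

\begin{theorem}\label{main}
Let $\rho_0,u_0,\theta_0\in C^\infty(\ob)$ satisfy \eqref{dir} or \eqref{neu}, with $\rho_0>0$ and $\theta_0\geq0$ on $\ob$. Let $x_0\in\Omega$, $T>0$, $\alpha\in(0,1)$, and let $n\geq 8/(1-\alpha)$ be an integer.

Then there is a force $f\in C^{\alpha,\alpha/2}(\ob\times[0,T])$, smooth for $0<t<T$, such that \eqref{mass}--\eqref{ic}, with the same boundary condition, has a classical solution in $\Omega\times(0,T)$ with the following properties.

(i) For all $t<T$ close to $T$,
$$
\rho(x_0,t)=T-t,\qquad u(x_0,t)=0,\qquad \|\rho(t)\|_\infty\simeq(T-t)^{1-2n}.
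$$

(ii) On $\ob\times[0,T)$,
$$
\theta(x,t)\leq C\big(|x-x_0|+(T-t)^n\big)^{2-\frac2n}.
$$

(iii) The functions $u$, $\theta$, and $\nabla\theta$ belong to $C^{\alpha,\alpha/2}(\ob\times[0,T])$.
\end{theorem}

Under the boundary condition used in \cite{LZ}, the force need not be large.

\begin{theorem}\label{small}
Consider \eqref{dir}, let $u_0=0$, and let $\rho_0,x_0,\alpha,n$ be as in Theorem \ref{main}. For every $\ep_0>0$ there are $\ep_1>0$ and $T>0$ such that, whenever $\|\theta_0\|_{C^2(\ob)}\leq\ep_1$, the force in Theorem \ref{main} can be chosen with
$$
\|f\|_{C^{\alpha,\alpha/2}(\ob\times[0,T])}\leq\ep_0 .
$$
\end{theorem}

\begin{remark}
(i) For $d\geq2$, neither the density nor the temperature has a positive lower bound in terms of the data, the time, and a H\"older norm of the force. Also, for such forces, no continuation criterion can be based on H\"older bounds of $u$, $\theta$, and $\nabla\theta$ alone.

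(ii) The vacuum appears at one point, at the first singular time. The density is unbounded nearby, as the criteria in \cite{WZ,FWZ,HL13} lead one to expect.

(iii) The force depends on the data, and the method does not give a Lipschitz force. Whether a vacuum can form when $f$ is smooth, or when $f=0$, is not decided by this paper.
\end{remark}

We now describe the proof. As in Vaigant's example, we prescribe $(\rho,u)$ and read the force off the momentum equation:
\begin{equation}\label{force}
f=u_t+u\cdot\nabla u-\frac{\LL u}{\rho}+R\nabla\theta+R\theta\nabla\log\rho .
\end{equation}
The temperature cannot be prescribed, since it must solve \eqref{heat}. At length scale $r$ and time scale $\tau$, all terms of the system balance when
$$
\rho\sim\frac{\tau}{r^2},\qquad u\sim\frac r\tau,\qquad\theta\sim\frac{r^2}{\tau^2},\qquad f\sim\frac r{\tau^2}.
$$
If $\tau=T-t$ and $r=\tau^n$, then $f\sim r^{1-2/n}$, which is the size of an almost Lipschitz function. We therefore take
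$$
u=\dot r\,W\Big(\frac{x-x_0}r\Big),\qquad \rho=\frac{\tau}{r^2}\,G\Big(\frac{x-x_0}r\Big)+\tau H\Big(\frac{x-x_0}r\Big),
$$
where $G$ vanishes on a hyperplane $\Pi$ through the origin and $H>0$ on $\Pi$.

The first obstacle is that this scaling requires $\theta\to0$ while $\rho\to\infty$, whereas compression heats a gas. We design $W$ as a refrigerator. The gas is compressed strongly just inside a sphere and expands rapidly just outside it. The mass being compressed is so small that conduction carries its heat away, and the much larger mass that is expanding absorbs this heat. This yields a self-similar supersolution of \eqref{heat}. The dimension enters through the exponent $d-2+1/n$ in the mass balance, which has to be positive.

The second obstacle is that the term $\LL u/\rho$ in \eqref{force} is huge where the gas is rarefied. The rarefied gas cannot be kept in the shrinking core, because its volume has to grow. We let it escape along $\Pi$, through the refrigerator, and arrange that $\LL W$ vanishes on $\Pi$ to the same order as $G$. The flow approaches $\Pi$ only slowly, so derivatives of $\log\rho$ cost no more than a small extra power of $r$.

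The letters $C$ and $c$ denote positive constants that may change from line to line. Their dependence is specified in each section.

\section{Construction of the self-similar profiles}
In this section we construct $W$, $G$, $H$, and a barrier $\Theta$ for the temperature. Constants depend only on $d,n,R,c_v,\kappa,\mu,\lambda$. Set
$$
\sigma=\frac1n,\qquad k=2-2\sigma,\qquad b=d-2+\sigma>0 .
$$
Write $y=(y',z)\in\mathbb R^{d-1}\times\mathbb R$, $s=|y|$, $\omega=y/s$, and $\Pi=\{z=0\}$. Given a vector field $V$, we consider the equations
\begin{equation}\label{GH}
\dive(GV)=bG,\qquad \dive(HV)=(b+2)H,
\end{equation}
and the operator
$$
\TT_V\Theta=c_v(V\cdot\nabla\Theta-k\Theta)+R(\dive V-d)\Theta .
$$

\begin{proposition}\label{profiles}
There are vector fields $W,Y\in C_c^\infty(B_7)$ and functions $G,H,\Theta\in C^\infty(\mathbb R^d)$ with the following properties, where $V=y-W$.

(i) The equations \eqref{GH} hold, $W(0)=0$, and $H(0)=1$. The quotient $G/z^{2n}$ is smooth and positive, $H\geq0$, and $H>0$ on $\Pi$. For $s\geq7$, $G$ and $H$ are homogeneous of degrees $\sigma-2$ and $\sigma$, respectively.

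(ii) $\LL W=GY$.

(iii) $\Theta\simeq(1+s)^k$, $\ 0\leq\TT_V\Theta\leq Cs^{k-\sigma}$ for $s\geq7$, and
\begin{equation}\label{super}
nG\,\TT_V\Theta-\kappa\Delta\Theta\geq c(1+s)^{k-2}\quad\text{in }\mathbb R^d .
\end{equation}
\end{proposition}

We begin with the flow in the core. It has a saddle at the origin, where the vacuum will form, and two sources, which supply the dense gas.

\begin{lemma}\label{core}
There is a smooth solution $(V^c,G^c,H^c)$ of \eqref{GH} in $\mathbb R^d$ with the following properties. The field $V^c$ is linear in a strip around $\Pi$, is tangent to $\Pi$, and satisfies $V^c\cdot y>0$ for $s\geq1$. The quotient $G^c/z^{2n}$ is smooth and positive, $H^c\geq0$, and $H^c=1$ on $\Pi$.
\end{lemma}

\begin{proof}
Take $V^c=(a(z)y',g(z))$. Here $a$ is smooth, even, and positive, $g$ is smooth, odd, and negative on $(0,1)$, and
\begin{align*}
g(z)&=-\sigma z, & (d-1)a(z)&=d+2\sigma, && 0\leq z\leq\tfrac14,\\
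g(z)&=\tfrac\sigma2(z-1), & (d-1)a(z)&=b-\tfrac\sigma2, && z\geq\tfrac12 .
\end{align*}
Then $\dive V^c=(d-1)a+g'$ equals $b+2$ for $|z|\leq\frac14$ and equals $b$ for $|z|\geq\frac12$. For functions of $z$ alone, \eqref{GH} becomes
$$
g\,G'=(b-\dive V^c)G,\qquad g\,H'=(b+2-\dive V^c)H .
$$
On $[0,\frac14]$ these are solved by $G^c=z^{2n}$ and $H^c=1$. Since $g\neq0$ on $(0,1)$, both solutions continue as positive functions on $(0,1)$. On $[\frac12,1)$, $G^c$ is constant and $H^c$ is a positive multiple of $(z-1)^{4n}$. We use the same formulas for $z\geq1$ and extend evenly to $z<0$.

Finally, $V^c\cdot y=a|y'|^2+zg(z)$ is positive if $|z|\geq2$, and also if $|z|\leq2$ and $|y'|$ is large. So it is positive for $s\geq s_0$, for some $s_0$. Replacing the three objects by $V^c(s_0y)/s_0$, $G^c(s_0y)$, and $H^c(s_0y)$ preserves \eqref{GH} and reduces $s_0$ to $1$.
\end{proof}

We call a smooth vector field $V$ \emph{admissible} if $V=V^c$ near $\overline B_1$, $y-V\in C_c^\infty(B_7)$, $V\cdot y>0$ for $s\geq1$, and $V$ is tangent to $\Pi$. The next two lemmas are proved in the Appendix.

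\begin{lemma}\label{ext}
Let $V$ be admissible. Then \eqref{GH} has a unique smooth solution $(G_V,H_V)$ equal to $(G^c,H^c)$ in $B_1$. It has the properties listed in Proposition \ref{profiles}(i), and its restriction to $\overline B_2$ depends only on $V|_{\overline B_2}$. If admissible fields $V_j$ converge to $V$ in $C^1(\overline B_7)$, then $G_{V_j}\to G_V$ uniformly on $\overline B_7$.
\end{lemma}

\begin{lemma}\label{jet}
Let $V$ be admissible, with $V=y$ for $s\geq6$. Then there are admissible fields $V_j\to V$ in $C^1(\overline B_7)$ such that $\LL V_j/z^{2n}$ is smooth.
\end{lemma}

\begin{proof}[\textbf{Proof of Proposition \ref{profiles}}]
\textbf{Step 1. The refrigerating shell.} Put
$$
N=d+1+\frac{c_vk}R .
$$
Fix a function $w_0$ on $[1,\infty)$, smooth and positive for $s\neq4$, such that
$$
w_0(s)=N|s-4|\quad\text{for }3\leq s\leq5,\qquad w_0(s)=s\quad\text{for }s\geq6 .
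$$
Fix a smooth positive function $w_*$ on $\mathbb R$ with $w_*(\xi)=|\xi|$ for $|\xi|\geq1$. For small $\ep>0$, let $w_\ep(s)=N\ep\,w_*((s-4)/\ep)$ on $[3,5]$, and let $w_\ep=w_0$ elsewhere. Take $\chi\in C_c^\infty(B_2)$ with $0\leq\chi\leq1$ and $\chi=1$ near $\overline B_1$, and set
$$
V_\ep=\chi V^c+(1-\chi)w_\ep(s)\,\omega .
$$
These fields are admissible and are bounded in $C^1(\overline B_7)$ uniformly in $\ep$. They do not depend on $\ep$ in $\overline B_2$, and they equal $w_0\omega$ for $s\geq4+\ep$. We write $\TT_\ep=\TT_{V_\ep}$, and $\TT_0=\TT_{w_0\omega}$ in $\{s>4\}$.

For a parameter $\Lambda\geq1$, let $M$ be the solution on $[2,\infty)$ of
$$
w_\ep M'=bM,\qquad M(5)=\Lambda,
$$
and set $G_\ep=M(2)G_{V_\ep}$. For $s\geq2$, the first equation in \eqref{GH} reads $\partial_s(s^{d-1}w_\ep G_\ep)=bs^{d-1}G_\ep$. Hence
\begin{equation}\label{Gform}
G_\ep=\Gamma(\omega)\frac{M(s)}{s^{d-1}w_\ep(s)}=\Gamma(\omega)\frac{M'(s)}{b\,s^{d-1}},\qquad s\geq2,
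\end{equation}
where $\Gamma(\omega)=2^{d-1}w_0(2)G_{V_\ep}(2\omega)\simeq\omega_d^{2n}$ is independent of $\ep$ and $\Lambda$.

The function $M$ is increasing and equals $\Lambda(s-4)^{b/N}$ on $[4+\ep,5]$. On $[5,\infty)$, $M/\Lambda$ is a fixed positive function, proportional to $s^b$ for $s\geq6$. Since $b\leq N$, the first form of \eqref{Gform} gives
\begin{equation}\label{Glow}
G_\ep\geq c\Lambda\,\omega_d^{2n}s^{\sigma-2}\quad\text{for }s\geq4+\ep .
\end{equation}
The second form, together with $G_\ep\leq CM(2)$ in $B_2$, gives
\begin{equation}\label{Gsmall}
\int_0^{4+\ep}\max_{|y|=s}G_\ep\,ds\leq CM(4+\ep)=C\Lambda\ep^{b/N}.
\end{equation}
The constants in \eqref{Glow} and \eqref{Gsmall} are independent of $\ep$ and $\Lambda$.

\textbf{Step 2. A radial barrier.} For a positive radial function $A$ and $s>4$,
$$
\TT_0A=c_vw_0A\big[(\log A)'-m\big],\qquad
m=\frac{c_vk-R\big(w_0'+\frac{d-1}sw_0-d\big)}{c_vw_0}.
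$$
By the choice of $N$, we have $c_vw_0m\to-R$ as $s\downarrow4$. Also $m=k/s$ for $s\geq6$. Choose $s_1\in(0,\frac14)$ such that $(\log(25-s^2))'>m$ on $(4,4+2s_1]$. Define $A$ by
$$
A=25-s^2\quad\text{for }s\leq4+s_1,\qquad(\log A)'=m+s^{-1-\sigma}\quad\text{for }s\geq4+2s_1,
$$
taking for $(\log A)'$ a smooth convex combination of the two expressions in between.

Since $s^{-1-\sigma}$ is integrable at infinity, $A\simeq(1+s)^k$ and $|\Delta A|\leq C(1+s)^{k-2}$. Moreover, $\TT_0A$ is positive for $s>4$, tends to $9R$ as $s\downarrow4$, and equals $c_vs^{-\sigma}A$ for $s\geq6$. Therefore
\begin{equation}\label{A}
\TT_0A\simeq s^{k-\sigma}\quad\text{for }s>4,\qquad-\Delta A=2d\quad\text{in }B_{4+s_1}.
\end{equation}

\textbf{Step 3. Correction near the hyperplane.} There is no cooling on $\Pi$, where $G_\ep$ vanishes, so the barrier must be superharmonic there. Let $\hat s$ be a smooth positive function on $\mathbb R^d$ equal to $s$ for $s\geq1$. For $\eta\in(0,\frac12)$, set
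$$
\zeta=\frac z{\hat s},\qquad e(\zeta)=\sqrt{\zeta^2+\eta^4},\qquad E=\hat s^{\,k}e(\zeta),\qquad\Theta_0=A-\eta E .
$$
We have $e(\zeta)\leq C$, $|e'|\leq1$, and $e''\geq0$, and also $e''\geq\frac13\eta^{-2}$ for $|\zeta|\leq\eta^2$. Thus, with $C$ independent of $\eta$,
$$
E+(1+s)|\nabla E|\leq C(1+s)^k,\qquad\Delta E\geq\hat s^{\,k}e''(\zeta)|\nabla\zeta|^2-C(1+s)^{k-2}.
$$
For $s\geq1$ one has $|\nabla\zeta|^2=(1-\zeta^2)/s^2$. Hence, where $s\geq1$ and $|z|\leq\eta^2s$,
$$
-\Delta\Theta_0\geq\Big(\frac1{4\eta}-C\Big)s^{k-2}.
$$
Furthermore, $\TT_0E$ is bounded for $4<s\leq6$, uniformly in $\eta$. It vanishes for $s\geq6$, because $E$ is homogeneous of degree $k$ there. In view of \eqref{A}, we can now fix $\eta$ so small that
\begin{align}
&\Theta_0\simeq(1+s)^k,\qquad\TT_0\Theta_0\simeq s^{k-\sigma}\quad\text{for }s>4,\label{T1}\\
&-\Delta\Theta_0\geq c(1+s)^{k-2}\quad\text{in }B_{4+s_1}\cup\{|z|\leq\eta^2s\},\label{T2}\\
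&-\Delta\Theta_0\geq-C(1+s)^{k-2}\quad\text{in }\mathbb R^d.\label{T3}
\end{align}

Where $s\geq4+\ep$ and $|z|\geq\eta^2s$, \eqref{Glow} and \eqref{T1} give $G_\ep\TT_0\Theta_0\geq c\Lambda s^{k-2}$. We fix $\Lambda$ so large that this term dominates the right-hand side of \eqref{T3}. Using \eqref{T2} in the remaining region, we obtain
\begin{equation}\label{half}
\frac n2\,\mathbf 1_{\{s\geq4+\ep\}}G_\ep\TT_\ep\Theta_0-\kappa\Delta\Theta_0\geq c(1+s)^{k-2}\quad\text{in }\mathbb R^d,
\end{equation}
with $c$ independent of $\ep\in(0,s_1)$.

\textbf{Step 4. Removing the heat of compression.} By \eqref{Gsmall}, there are smooth radial functions $\phi_\ep\geq0$, supported in $B_5$, such that
$$
\phi_\ep\geq G_\ep\quad\text{in }B_{4+\ep},\qquad\int_0^5\phi_\ep(s)\,ds\to0\quad\text{as }\ep\to0 .
$$
Let $\chi_1\in C_c^\infty(B_6)$ equal $1$ on $\overline B_5$, and put
$$
\psi_\ep(y)=\chi_1(y)\int_s^6\varsigma^{1-d}\int_0^\varsigma\phi_\ep(\xi)\,\xi^{d-1}\,d\xi\,d\varsigma .
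$$
The double integral has Laplacian $-\phi_\ep$, and its gradient is at most $\int_0^5\phi_\ep\,ds$. Hence, as $\ep\to0$,
\begin{equation}\label{psi}
\|\psi_\ep\|_{C^1}\to0,\qquad-\Delta\psi_\ep\geq\phi_\ep-o(1)\mathbf 1_{B_6}.
\end{equation}
Define
$$
\Theta=\Theta_0+C_*\psi_\ep,\qquad C_*=\frac n\kappa\Big(1+\sup_\ep\|\TT_\ep\Theta_0\|_{L^\infty(B_5)}\Big).
$$
Since the $V_\ep$ are bounded in $C^1(\overline B_7)$, the constant $C_*$ is finite and $\TT_\ep\psi_\ep\to0$ uniformly. For small $\ep$ we therefore have, using \eqref{T1} for the second inequality,
$$
nG_\ep\TT_\ep\Theta\geq-\kappa C_*\phi_\ep\quad\text{for }s<4+\ep,\qquad
\TT_\ep\Theta\geq\tfrac12\TT_\ep\Theta_0\quad\text{for }s\geq4+\ep .
$$
Combining these with \eqref{half} and \eqref{psi}, we get
$$
nG_\ep\TT_\ep\Theta-\kappa\Delta\Theta\geq c(1+s)^{k-2}-o(1)\mathbf 1_{B_6}.
$$
As $\Theta=\Theta_0$ for $s\geq6$, we can fix $\ep$ so small that (iii) holds for $(V_\ep,G_\ep,\Theta)$.

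\textbf{Step 5. Removing the viscous force from the hyperplane.} Apply Lemma \ref{jet} to $V_\ep$, and let $G_j=M(2)G_{V_j}$. By Lemma \ref{ext}, $G_j\TT_{V_j}\Theta\to G_\ep\TT_\ep\Theta$ uniformly on $\overline B_7$. For $s\geq7$ the field is unchanged, and homogeneity gives
$$
|G_j-G_\ep|\,\TT_\ep\Theta\leq o(1)\,s^{\sigma-2}s^{k-\sigma}=o(1)\,s^{k-2}\quad\text{as }j\to\infty.
$$
So (iii) still holds for $(V_j,G_j,\Theta)$ when $j$ is large. For such a $j$, set
$$
W=y-V_j,\qquad G=G_j,\qquad H=H_{V_j},\qquad Y=-\frac{\LL V_j}{G}.
$$
Property (i) follows from Lemma \ref{ext}. Both $\LL V_j/z^{2n}$ and $z^{2n}/G$ are smooth, so $Y\in C_c^\infty(B_7)$, and (ii) holds.
\end{proof}

\section{A priori estimates up to the singular time}
We now use the profiles to define the motion during a short final time interval, and we estimate the resulting temperature and force. We translate so that $x_0=0$. The construction involves a small parameter $\tau_0$, and it takes place on $[t_1,T)$, where
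$$
t_1=T-5\tau_0>0 .
$$
In this section, the constants, and the smallness required of $\tau_0$, depend only on the physical coefficients, $\alpha$, $n$, $\Omega$, $x_0$, and $\int_\Omega\rho_0\,dx$. In particular, the constants are independent of $\tau_0$, $T$, and the temperature.

Fix a smooth function $\chi_0$ on $[0,\infty)$ with $0\leq\chi_0'\leq1$, such that $\chi_0(\xi)=\xi$ for $\xi\leq1$ and $\chi_0(\xi)=2$ for $\xi\geq3$. Set
$$
\tau(t)=\tau_0\,\chi_0\Big(\frac{T-t}{\tau_0}\Big),\qquad r(t)=\tau(t)^n,\qquad r_0=(2\tau_0)^n .
$$
Thus $r=r_0$ for $t\leq T-3\tau_0$, and $r=(T-t)^n$ for $t\geq T-\tau_0$.

Fix $K_0>\max_{\overline B_7}\Theta$. Since $r^k\Theta(x/r)\geq c|x|^k$, we can fix $K\geq8$ such that, with $\ell=Kr_0$,
\begin{equation}\label{branches}
r^k\Theta\Big(\frac xr\Big)<K_0r_0^k\quad\text{if }|x|\leq7r,\qquad
r^k\Theta\Big(\frac xr\Big)>K_0r_0^k\quad\text{if }|x|\geq\ell .
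\end{equation}
We take $\tau_0$ so small that $\ell\leq\frac12$, $\overline B_{3\ell}\subset\Omega$, and $|\dot r|\leq1$. Define
$$
u=\dot r\,W\Big(\frac xr\Big),\qquad\rho_1=r^{\sigma-2}G\Big(\frac xr\Big),\qquad\rho_2=r^\sigma H\Big(\frac xr\Big).
$$
The sum $\rho_1+\rho_2$ is positive. With the cutoff $\chi$ of Step 1 above, define $\rho$ by
\begin{equation}\label{rho}
\log\rho=\chi\Big(\frac x\ell\Big)\log(\rho_1+\rho_2)+\Big(1-\chi\Big(\frac x\ell\Big)\Big)\log\bar\rho ,
\end{equation}
where $\bar\rho>0$ is a constant. The estimates are expressed through the two lengths
$$
\delta(x,t)=\min\{|x|+r(t),\ell\},\qquad h(x,t)=\delta(x,t)^{1+\sigma}.
$$
Note that $r\leq\delta\leq1$ and $\delta^\sigma\leq C\tau_0$.

\begin{proposition}\label{kin}
The pair $(\rho,u)$ solves \eqref{mass} in $\ob\times[t_1,T)$. The constant $\bar\rho\simeq1$ can be chosen so that $\int_\Omega\rho\,dx=\int_\Omega\rho_0\,dx$, and then
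\begin{align}
&c\,\delta^\sigma\leq\rho\leq C\delta^{\sigma-2},\label{r0}\\
&|\partial_t^i\nabla^j\rho|\leq C\rho\,\delta^{-2i\sigma}h^{-j},\qquad i\leq1,\ i+j\leq3,\label{r1}\\
&|\partial_t^i\nabla^ju|\leq C\delta^{1-j-(i+1)\sigma},\qquad i\leq2,\ j\leq3.\label{u1}
\end{align}
Moreover, $|\nabla\rho_1|\leq C\rho/h$ in $B_\ell$.
\end{proposition}

\begin{proof}
For any exponent $\beta$ and any smooth function $F$, with $y=x/r$,
\begin{equation}\label{mat}
(\partial_t+u\cdot\nabla)\big(r^\beta F(y)\big)=\frac{\dot r}r\,r^\beta\big(\beta F-V\cdot\nabla F\big),\qquad\dive u=\frac{\dot r}r(d-\dive V).
\end{equation}
So $r^\beta F(y)$ solves \eqref{mass} if $\dive(FV)=(\beta+d)F$. By \eqref{GH}, both $\rho_1$ and $\rho_2$ solve \eqref{mass}. For $|x|\geq7r_0$ we have $u=0$, and $\rho_1,\rho_2$ are independent of $t$ by homogeneity. Hence $\rho$ solves \eqref{mass} as well, and its total mass is constant.

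On the support of $u$ one has $\delta\simeq r$ and $\tau\simeq\delta^\sigma$. Since $|\partial_t^ir|\leq Cr\tau^{-i}$ for $i\leq3$, \eqref{u1} follows.

Next let $|x|\leq2\ell$, so that $\delta\simeq|x|+r$. By Proposition \ref{profiles}(i), for $j\leq3$,
$$
\rho_1\simeq\delta^{\sigma-2}\Big|\frac{x_d}\delta\Big|^{2n},\qquad
|\nabla^j\rho_1|\leq C\delta^{\sigma-2-j}\Big|\frac{x_d}\delta\Big|^{2n-j},\qquad
|\nabla^j\rho_2|\leq C\delta^{\sigma-j},
$$
and $\rho_2\geq c\delta^\sigma$ where $|x_d|\leq c\delta$. Put $q=|x_d|/\delta+\delta^\sigma$, so that $\delta^\sigma\leq q\leq C$. As $\delta^2=(\delta^\sigma)^{2n}$, we obtain
\begin{equation}\label{sum}
\rho_1+\rho_2\simeq\delta^{\sigma-2}q^{2n},\qquad
|\nabla^j\rho_1|+|\nabla^j\rho_2|\leq C\,\frac{\rho_1+\rho_2}{(\delta q)^{j}}\leq C\,\frac{\rho_1+\rho_2}{h^{j}} .
\end{equation}

In particular, $\int_{B_{2\ell}}(\rho_1+\rho_2)\,dx\leq C\ell^b$. By \eqref{rho},
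$$
\bar\rho\,|\Omega\setminus B_{2\ell}|\leq\int_\Omega\rho\,dx\leq\bar\rho\,|\Omega|+C\ell^b .
$$
For small $\tau_0$, the intermediate value theorem gives $\bar\rho\simeq1$ with the required mass.

Estimate \eqref{r0} follows from \eqref{sum}, because $\rho$ lies between $\rho_1+\rho_2$ and $\bar\rho$. Where $\ell\leq|x|\leq2\ell$, we have $|\log(\rho_1+\rho_2)|+|\log\bar\rho|\leq C|\log\ell|\leq C\ell^{-\sigma}$. So \eqref{rho} and \eqref{sum} give $|\nabla^j\log\rho|\leq Ch^{-j}$ in all of $\ob$, for $1\leq j\leq3$. This proves \eqref{r1} for $i=0$. The case $i=1$ follows from $\rho_t=-\dive(\rho u)$ and \eqref{u1}, since $\delta^{1-\sigma}/h=\delta^{-2\sigma}$. The last assertion is contained in \eqref{sum}.
\end{proof}

For the rest of this section, $\theta\geq0$ is a smooth solution of the linear equation \eqref{heat} in $\ob\times[t_1,T)$, with the above $(\rho,u)$ and with the boundary condition \eqref{dir} or \eqref{neu}. We write \eqref{heat} as $\HH\theta=\QQ(\nabla u)$, and we set
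$$
\Phi_0=1+r_0^{-k}\|\theta(t_1)\|_\infty .
$$

\begin{proposition}\label{temp}
We have $\theta\leq C\Phi_0\delta^k$ in $\ob\times[t_1,T)$.
\end{proposition}

\begin{proof}
By Proposition \ref{profiles}(iii), there is $K_1>0$ with $n\TT_V\Theta\leq c_vK_1\Theta$. Set
$$
\mathcal E(t)=\exp\Big(K_1\int_{t_1}^t\frac{1-|\dot\tau|}{\tau}\,dt'\Big).
$$
The integrand is nonnegative and at most $1/\tau_0$, and it vanishes for $t'\geq T-\tau_0$. So $\mathcal E$ is nondecreasing and $1\leq\mathcal E\leq e^{4K_1}$. Consider
$$
\theta^{(1)}=\mathcal E\,r^k\Theta\Big(\frac xr\Big),\qquad\theta^{(2)}=\mathcal EK_0r_0^k,\qquad\bar\theta=\min\{\theta^{(1)},\theta^{(2)}\}.
$$

In $B_\ell$ we have $\rho=\tau r^{-2}(G+r^2H)$. Also $\dot r/r=-n|\dot\tau|/\tau$ and $r^{k-2}=\tau^{-2}$. Hence \eqref{mat} gives
\begin{align*}
\HH\theta^{(1)}&=\frac{\mathcal E}{\tau^2}\Big[(G+r^2H)\Big(n|\dot\tau|\,\TT_V\Theta+c_vK_1(1-|\dot\tau|)\Theta\Big)-\kappa\Delta\Theta\Big]\\
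&\geq\frac{\mathcal E}{\tau^2}\Big[nG\,\TT_V\Theta-\kappa\Delta\Theta+nr^2H\,\TT_V\Theta\Big],
\end{align*}
where the profiles are evaluated at $y=x/r$. The last term in the bracket is nonnegative for $|y|\geq7$, and it is at least $-Cr_0^2$ for $|y|\leq7$. By \eqref{super}, for small $\tau_0$,
$$
\HH\theta^{(1)}\geq c\,\tau^{-2}\mathbf 1_{\{|x|\leq7r\}}\geq c\,\QQ(\nabla u)\quad\text{in }B_\ell .
$$
Where $|x|>7r$, the velocity vanishes, so that $\HH\theta^{(2)}\geq0=\QQ(\nabla u)$.

By \eqref{branches}, each $\theta^{(i)}$ therefore satisfies $\HH\theta^{(i)}\geq c\,\QQ(\nabla u)$ near every point at which it equals $\bar\theta$. Near $\partial\Omega$, the function $\bar\theta$ is positive and independent of $x$. At time $t_1$ it is at least $cr_0^k$. Consequently, for large $C$, the function $C\Phi_0\bar\theta$ is a supersolution of the initial-boundary value problem for $\theta$.

The operator $\HH$ is uniformly parabolic, with bounded coefficients, on $\ob\times[t_1,T']$ for each $T'<T$. The maximum principle, with Hopf's lemma in the case \eqref{neu}, gives $\theta\leq C\Phi_0\bar\theta$. Since $\bar\theta\leq C\delta^k$, the proof is finished.
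\end{proof}

\begin{proposition}\label{der}
In $\ob\times[T-4\tau_0,T)$ we have
$$
|\nabla^j\theta|\leq C\Phi_0\delta^kh^{-j}\quad(j\leq2),\qquad|\partial_t\nabla^j\theta|\leq C\Phi_0\delta^{k-\sigma}h^{-j-2}\quad(j\leq1).
$$
\end{proposition}

\begin{proof}
Fix a point $(x_*,t_*)$ in this set, and let $\delta_*,h_*,\rho_*$ be the values of $\delta,h,\rho$ there. Consider the cylinder
$$
\mathcal C=\{(x,t):\ x\in\ob,\ |x-x_*|\leq h_*,\ 0\leq t_*-t\leq\rho_*h_*^2\}.
$$
By \eqref{r0},
\begin{equation}\label{dur}
\rho_*h_*^2\leq C\delta_*^{3\sigma}\leq C\tau_0^3 .
\end{equation}
For small $\tau_0$ it follows that $t\geq t_1$ in $\mathcal C$, and also $h_*\leq\delta_*/2$. In $\mathcal C$ we have
$$
\tau(t_*)\leq\tau(t)\leq\tau(t_*)+C\delta_*^{3\sigma}\leq C\delta_*^\sigma,
$$
and so $\delta\simeq\delta_*$. Then \eqref{r1} and \eqref{dur} give $\rho\simeq\rho_*$ in $\mathcal C$.

In the variables $X=(x-x_*)/h_*$ and $S=(t-t_*)/(\rho_*h_*^2)$, equation \eqref{heat} reads
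$$
c_v\frac\rho{\rho_*}\,\theta_S-\kappa\Delta_X\theta+c_v\rho h_*u\cdot\nabla_X\theta+R\rho h_*^2(\dive_xu)\,\theta=h_*^2\QQ(\nabla_xu).
$$
By \eqref{r0} and \eqref{u1},
$$
\rho h_*|u|\leq C\delta_*^\sigma,\qquad\rho h_*^2|\nabla_xu|\leq C\delta_*^{2\sigma},\qquad h_*^2\QQ(\nabla_xu)\leq C\delta_*^2 .
$$
In the bounds \eqref{r1} and \eqref{u1}, a derivative in $X$ costs at most a constant factor. A derivative in $S$ costs at most $C\delta_*^{-2\sigma}\rho_*h_*^2\leq C$. So the derivatives $\partial_S^i\nabla_X^j$, $i\leq1$, $j\leq2$, of the coefficients are bounded by $C$, and those of the right-hand side by $C\delta_*^2$.

We apply the local Schauder estimates \cite[Chapter IV]{LSU}. Where $\mathcal C$ meets $\partial\Omega$ we use their boundary version; there the equation has constant coefficients and a homogeneous boundary condition, and the rescaled boundary is uniformly smooth. By Proposition \ref{temp}, at $(X,S)=(0,0)$,
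$$
|\nabla_X\theta|+|\nabla_X^2\theta|+|\theta_S|+|\nabla_X\theta_S|\leq C\Big(\sup_{\mathcal C}\theta+\delta_*^2\Big)\leq C\Phi_0\delta_*^k .
$$
We conclude by returning to $(x,t)$ and using $\rho_*\geq c\delta_*^\sigma$.
\end{proof}

For a smooth function $F$ of $(x,t)$, define the pointwise quantity
$$
[F]=|F|+\delta|\nabla F|+\delta^2|F_t| .
$$
It satisfies $[F_1F_2]\leq C[F_1][F_2]$. The following lemma is proved in the Appendix.

\begin{lemma}\label{hol}
If $[F]\leq M_0\delta^\alpha$ in $\ob\times[T-4\tau_0,T)$, then $F$ extends to $t=T$, and its norm in $C^{\alpha,\alpha/2}(\ob\times[T-4\tau_0,T])$ is at most $CM_0$.
\end{lemma}

\begin{proposition}\label{for}
Let $f$ be given by \eqref{force}. Then
$$
\|(f,u,\theta,\nabla\theta)\|_{C^{\alpha,\alpha/2}(\ob\times[T-4\tau_0,T])}\leq C\tau_0\Phi_0 .
$$
\end{proposition}

\begin{proof}
By \eqref{u1},
$$
[u]+[u_t]+[u\cdot\nabla u]\leq C\delta^{1-2\sigma}.
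$$
By Proposition \ref{profiles}(ii),
$$
\frac{\LL u}\rho=\frac{\dot r}{\tau}\,Y\Big(\frac xr\Big)\,\frac{\rho_1}\rho .
$$
This term is supported in $|x|\leq7r$, where $[\dot r\tau^{-1}Y(x/r)]\leq C\delta^{1-2\sigma}$. There the ratio $\rho_1/\rho$ lies in $[0,1]$, has gradient at most $C/h$, and is transported by $u$. Hence $[\rho_1/\rho]\leq C\delta^{-\sigma}$, and
$$
[\LL u/\rho]\leq C\delta^{1-3\sigma}.
$$
Finally, Proposition \ref{der} and \eqref{r1} give
$$
[\theta]\leq C\Phi_0\delta^{2-5\sigma},\qquad[\nabla\theta]\leq C\Phi_0\delta^{1-6\sigma},\qquad[\nabla\log\rho]\leq C\delta^{-1-2\sigma}.
$$
Since $1-7\sigma\geq\alpha+\sigma$ and $\delta^\sigma\leq C\tau_0$, these bounds yield
$$
[f]+[u]+[\theta]+[\nabla\theta]\leq C\Phi_0\delta^{1-7\sigma}\leq C\tau_0\Phi_0\delta^\alpha .
$$
It remains to apply Lemma \ref{hol}.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{small}}
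What is left is to steer the initial state to the state at which the motion of Section 3 begins.

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
\textbf{Step 1. Preparation of the density.} Fix $\tau_0<T/5$ as small as Section 3 requires, and let $(\rho,u)$ be defined on $[t_1,T)$ as in that section. For $t_1\leq t\leq T-3\tau_0$ we have $(\rho,u)=(\rho_\sharp,0)$, where $\rho_\sharp$ is smooth, positive, independent of $t$, and of the same mass as $\rho_0$.

There is $J\in C^\infty(\ob)$ with
$$
\dive J=\rho_0-\rho_\sharp,\qquad J|_{\partial\Omega}=0 .
$$
Indeed, in a smooth bounded connected domain, the Stokes system with zero boundary values and a prescribed smooth divergence of mean zero has a smooth solution \cite[Chapter I, Section 2]{Temam}.

Let $\xi_0:[0,1]\to[0,1]$ be smooth, equal to $0$ on $[0,\frac13]$ and to $1$ on $[\frac23,1]$, and put $\xi(t)=\xi_0(t/t_1)$. Let $\varphi$ be a smooth function on $[0,t_1]$ that vanishes for $t\geq t_1/3$ and satisfies
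$$
\varphi(0)=0,\qquad\varphi'(0)=1,\qquad\sup|\varphi|\,\|\dive(\rho_0u_0)\|_\infty<\min_{\ob}\rho_0 .
$$
For $0\leq t\leq t_1$, define
\begin{equation}\label{prep}
\rho=(1-\xi)\rho_0+\xi\rho_\sharp-\varphi\dive(\rho_0u_0),\qquad u=\frac{\xi'J+\varphi'\rho_0u_0}{\rho}.
\end{equation}
Since $\varphi\xi=0$, this density is positive. The pair \eqref{prep} solves \eqref{mass}, starts from $(\rho_0,u_0)$, and equals $(\rho_\sharp,0)$ near $t_1$. We have thus defined $\rho,u\in C^\infty(\ob\times[0,T))$ solving \eqref{mass}, with $\rho>0$ and $u|_{\partial\Omega}=0$.

\textbf{Step 2. The temperature and the force.} For this $(\rho,u)$, equation \eqref{heat} is linear, and it is uniformly parabolic with smooth coefficients on $\ob\times[0,T']$ for every $T'<T$. The datum $\theta_0$ satisfies the boundary condition. By \cite[Chapter IV]{LSU}, there is a unique solution $\theta$, which belongs to $W^{2,1}_p(\Omega\times(0,T'))$ for all $p<\infty$ and is smooth for $t>0$. It is nonnegative because $\QQ\geq0$. By the Sobolev embedding, $\theta,\nabla\theta\in C^{\alpha,\alpha/2}(\ob\times[0,T'])$.

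Define $f$ by \eqref{force}. Then \eqref{mom} holds, so $(\rho,u,\theta)$ is a classical solution. The functions $f,u,\theta,\nabla\theta$ are of class $C^{\alpha,\alpha/2}$ on $\ob\times[0,T-3\tau_0]$. By Proposition \ref{for}, they are of that class on $\ob\times[T-4\tau_0,T]$ too. This proves the regularity of $f$ and assertion (iii).

\textbf{Step 3. Behavior at the singular time.} For $t\geq T-\tau_0$ we have $r=(T-t)^n$. Since $W(0)=0$, $G(0)=0$, and $H(0)=1$,
$$
u(0,t)=0,\qquad\rho(0,t)=r^\sigma=T-t .
$$
By \eqref{r0}, $\|\rho(t)\|_\infty\leq Cr^{\sigma-2}=C(T-t)^{1-2n}$. The matching lower bound is the value of $\rho_1$ at $x=(0,\dots,0,r)$. This proves (i). Assertion (ii) follows from Proposition \ref{temp} for $t\geq T-\tau_0$, and from the boundedness of $\theta$ for earlier times.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{small}}]
Let $C_0$ be the constant in Proposition \ref{for}, and fix $\tau_0$ as in Section 3 with $2C_0\tau_0\leq\ep_0/4$. This fixes $r_0$, $\rho_\sharp$, and $J$, independently of $T$. We carry out the preceding construction with $\varphi=0$ and with $t_1=T-5\tau_0$ large. Below, $C$ may depend on $\tau_0$ and $\rho_0$, but not on $t_1$ or $\ep_1$.

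On $\ob\times[0,T-3\tau_0]$, the density is bounded below and is bounded together with its derivatives, uniformly in $t_1$. The velocity and its derivatives are $O(t_1^{-1})$. The function $\Psi=1+(\operatorname{diam}\Omega)^2-|x|^2$ is at least $1$ in $\Omega$, and
$$
\HH\Psi=2d\kappa+O(t_1^{-1})\geq\kappa
$$
for large $t_1$. As $\QQ(\nabla u)\leq Ct_1^{-2}$ and $\theta=0$ on $\partial\Omega$, the maximum principle gives $\theta\leq(\ep_1+Ct_1^{-2})\Psi$ on this time interval. The $W^{2,1}_p$ estimates on time intervals of unit length then bound $\theta$ and $\nabla\theta$ in $C^{\alpha,\alpha/2}$ by $C(\ep_1+t_1^{-2})$. By \eqref{force},
$$
\|f\|_{C^{\alpha,\alpha/2}(\ob\times[0,T-3\tau_0])}+r_0^{-k}\|\theta(t_1)\|_\infty\leq C(\ep_1+t_1^{-1}).
$$
Choose $t_1$ large and $\ep_1$ small, so that the right-hand side is at most $\min\{1,\ep_0/4\}$. Then $\Phi_0\leq2$, and Proposition \ref{for} bounds the norm of $f$ on $\ob\times[T-4\tau_0,T]$ by $\ep_0/4$. Adding the two bounds completes the proof.
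\end{proof}

\section{Appendix}
Here we prove the three auxiliary lemmas.

\begin{proof}[\textbf{Proof of Lemma \ref{ext}}]
In $\{s\geq1\}$, the function $s$ increases along the trajectories of $V$ at a rate bounded below. Hence each point of this set is reached from a unique point of the unit sphere, after a unique time, and both depend smoothly on the point. Along trajectories, \eqref{GH} becomes
$$
\dot G=(b-\dive V)G,\qquad\dot H=(b+2-\dive V)H .
$$
These equations define $G_V$ and $H_V$ in $\{s\geq1\}$. Since $V=V^c$ near $\overline B_1$, the solutions agree with $G^c$ and $H^c$ near the unit sphere, and so they are smooth in $\mathbb R^d$. Their values on $\overline B_2$ involve only $V|_{\overline B_2}$.

The sign of $H$ is preserved along trajectories and $\Pi$ is invariant, so $H_V\geq0$ and $H_V>0$ on $\Pi$. The last component of $V$ has the form $zv$ with $v$ smooth. Solve
$$
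\dot{\widetilde G}=(b-2nv-\dive V)\widetilde G
$$
with the positive values $G^c/z^{2n}$ on the unit sphere. Then $\widetilde G$ is smooth and positive, and $G_V=z^{2n}\widetilde G$ by uniqueness. For $s\geq7$ we have $V=y$, and \eqref{GH} is Euler's relation for homogeneous functions of degrees $b-d=\sigma-2$ and $b+2-d=\sigma$. The values at the origin come from Lemma \ref{core}.

Finally, let $V_j\to V$ in $C^1(\overline B_7)$. The radial components of the $V_j$ have a common positive lower bound on $\{1\leq s\leq7\}$, so the transit times across this set are uniformly bounded. The backward trajectories, their hitting times of the unit sphere, and $\dive V_j$ all converge uniformly. Hence so does $G_{V_j}$.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{jet}}]
We use finitely many steps of the Cauchy--Kovalevskaya recursion. Write
$$
\LL=\mathsf A\,\partial_z^2+\mathsf B\,\partial_z+\mathsf C,\qquad\mathsf A=\operatorname{diag}(\mu,\dots,\mu,2\mu+\lambda),
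$$
where $\mathsf B$ and $\mathsf C$ are differential operators in $y'$. The matrix $\mathsf A$ is invertible. Let $F_i(y')$ be the coefficient of $z^i$ in the Taylor expansion of $\LL V$ at $z=0$. The field $V$ is linear near $\Pi\cap\overline B_1$ and for $s\geq6$. So all the $F_i$ are supported in one compact subset of $\{1<|y'|\leq6\}$.

Put $Z_0=Z_1=0$, and define $Z_2,\dots,Z_{2n+1}$ by
$$
(i+2)(i+1)\mathsf AZ_{i+2}+(i+1)\mathsf BZ_{i+1}+\mathsf CZ_i+F_i=0,\qquad0\leq i\leq2n-1 .
$$
These fields are supported in the same compact set. Let $\chi_2\in C_c^\infty(-1,1)$ equal $1$ near $0$, and set
$$
V_j=V+\chi_2(jz)\sum_{i=2}^{2n+1}z^iZ_i(y').
$$
By construction, $\LL V_j$ vanishes to order $2n$ on $\Pi$, so $\LL V_j/z^{2n}$ is smooth. The difference $V_j-V$ vanishes on $\Pi$, has compact support in $\{1<s<7\}$, and is $O(1/j)$ in $C^1$. Therefore $V_j$ is admissible for large $j$.
\end{proof}

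\begin{proof}[\textbf{Proof of Lemma \ref{hol}}]
Clearly $|F|\leq M_0$. Take two points $(x,t)$ and $(x',t')$, labelled so that $\delta_*:=\delta(x,t)\geq\delta(x',t')$, and let $D=|x-x'|+|t-t'|^{1/2}$. If $D\geq\delta_*/2$, then
$$
|F(x,t)-F(x',t')|\leq2M_0\delta_*^\alpha\leq CM_0D^\alpha .
$$
Suppose that $D<\delta_*/2$. The function $\delta$ is $1$-Lipschitz in $x$ and in $t$, so $\delta\simeq\delta_*$ on the segment joining the two points. Near $\partial\Omega$, where $\delta=\ell$, we replace the spatial segment by a path in $\ob$ of comparable length. Integrating along the path gives
$$
|F(x,t)-F(x',t')|\leq CM_0\big(\delta_*^{\alpha-1}D+\delta_*^{\alpha-2}D^2\big)\leq CM_0D^\alpha .
$$
Thus $F$ is uniformly H\"older continuous, and it extends to $t=T$ with the same bound.
\end{proof}

\end{document}
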